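\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\bb}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\nn}{{\mathcal N}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp inequalities for the largest degrees\\ of an intersecting family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_1\ge\ldots\ge d_n$ be the degrees of an intersecting family of $k$-subsets of an $n$-set. Frankl and Wang, and then Huang and Rao, obtained the inequality
$$d_{\ell+1}\le \binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}$$
under various restrictions on $n$ and $\ell$. We prove it for all $\ell\ge3$ and $n\ge 4k-4$. The bound $4k-4$ cannot be lowered. We also determine the maximum of $d_{\ell+1}$ for $4\le \ell\le k+1$ and $n\ge 2k+10^4k/\ell$, where further extremal families appear. In particular, $d_{k+2}\le\binom{n-2}{k-2}$ holds for $n\ge 2k+10^4$, while it fails for $n=2k+1$.
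\end{abstract}

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$, $[n]=[1,n]$, and $\binom Xk$ for the collection of $k$-element subsets of $X$. A family $\ff\subset\binom{[n]}k$ is \textit{intersecting} if no two of its members are disjoint. The \textit{degree} $d(x)$ of $x\in[n]$ is the number of members containing $x$, and $d_1\ge\ldots\ge d_n$ are the degrees in decreasing order. Throughout the paper $k\ge3$ and $n>2k$. A binomial coefficient with a negative lower entry is $0$.

By the Erd\H os--Ko--Rado theorem \cite{EKR}, no intersecting family is larger than the \textit{star} of all $k$-sets containing $1$. In the star every other element has degree $\binom{n-2}{k-2}$. Huang and Zhao showed that the star also has the largest minimum degree.

\begin{thm*}[Huang, Zhao \cite{HZ}] Every intersecting family $\ff\subset\binom{[n]}k$ satisfies $d_n\le\binom{n-2}{k-2}$.
\end{thm*}

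Frankl and Wang \cite{FW} began the study of the other terms of the degree sequence. They found the maxima of $d_2$ and $d_3$ for all $n>2k$, and they proved
\begin{equation}\label{main}
d_{\ell+1}\le \binom{n-2}{k-2}+\binom{n-\ell-1}{k-\ell}
\end{equation}
when $n$ exceeds a multiple of $k$ that grows with $\ell$. Note that the last term vanishes for $\ell>k$. The first part of the following theorem confirmed one of their conjectures.

\begin{thm*}[Huang, Rao \cite{HR}] Let $\ff\subset\binom{[n]}k$ be intersecting. Then $d_{2k+1}\le\binom{n-2}{k-2}$. If $k$ is large and $n>12k$, then $d_{k+2}\le\binom{n-2}{k-2}$. If $\varepsilon k\le\ell\le k$ and $n>C_\varepsilon k$, then \eqref{main} holds.
\end{thm*}

These results leave two questions open. Does \eqref{main} hold for all $\ell$ once $n\ge ck$, and with which absolute constant $c$? What is the maximum of $d_{\ell+1}$ when $n$ is close to $2k$? We answer the first question exactly, and the second one for $n-2k\ge 10^4k/\ell$. The extremal families are the following.\\

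\textbf{Example 1.} For $L=[2,\ell+1]$ and $1\le a\le\ell/2$ put
$$\hh_{\ell,a}=\Bigl\{S\in\binom{[n]}k: 1\in S,\ |S\cap L|\ge a\Bigr\}\cup\Bigl\{S\in\binom{[n]}k: 1\notin S,\ |L\setminus S|<a\Bigr\}.$$
This family is intersecting. It is closed under replacing an element of a member by a smaller one, so $d_{\ell+1}=d(\ell+1)$. Comparing it with the star, we get
$$d_{\ell+1}(\hh_{\ell,a})=\binom{n-2}{k-2}+\frac1\ell\sum_{j=0}^{a-1}\binom\ell jc_j,\qquad c_j=(\ell-j)\binom{n-\ell-1}{k-\ell+j}-j\binom{n-\ell-1}{k-j-1}.$$
In particular, $\hh_{\ell,1}$ gives equality in \eqref{main}.

\begin{thm}\label{thm1} Let $\ff\subset\binom{[n]}k$ be intersecting. If $n\ge4k-4$, then \eqref{main} holds for all $3\le\ell<n$. For $\ell=3$ it is enough to assume $n\ge3k-2$.
\end{thm}

Both bounds on $n$ are best possible. Indeed, $\hh_{4,2}$ consists of the sets with at least three elements in $[5]$, and it has
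$$d_4=d_5=\binom{n-2}{k-2}+\binom{n-5}{k-4}+3\binom{n-5}{k-3}-\binom{n-5}{k-2}.$$
This violates \eqref{main} for $\ell=4$ whenever $n<4k-4$, and for $\ell=3$ whenever $n<3k-2$.

\begin{thm}\label{thm2} Let $\ff\subset\binom{[n]}k$ be intersecting, $4\le\ell\le k+1$ and $n\ge2k+10^4k/\ell$. Then
\begin{equation}\label{main2} d_{\ell+1}(\ff)\le\max_{1\le a\le\ell/2}d_{\ell+1}(\hh_{\ell,a}).
\end{equation}
\end{thm}

\begin{cor}\label{cor3} For $n,k,\ell$ as in Theorem \ref{thm2}, the inequality \eqref{main} holds for all intersecting families if and only if
\begin{equation}\label{crit} \binom{n-\ell-1}{k-2}\ge(\ell-1)\binom{n-\ell-1}{k-\ell+1}.
\end{equation}
In particular, $d_{k+2}\le\binom{n-2}{k-2}$ holds for $n\ge2k+10^4$.
\end{cor}

Condition \eqref{crit} says that $c_1\le0$, so by $\hh_{\ell,2}$ it is necessary for every $n>2k$.For $\ell=k+1$ it reads $\binom{n-k-2}{k-2}\ge k$, which fails only for $n=2k+1$. Thus our range for $d_{k+2}$ is optimal up to the additive constant. We have not optimized this constant, and we do not know its best value.

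For $\ell\le k/2$ condition \eqref{crit} implies $n-2k\ge k\ln(\ell-1)/(2\ell)$, by \eqref{pi} below. Hence there is an absolute constant $\ell_0$ such that for $\ell_0\le\ell\le k/2$ it gives the exact range of validity of \eqref{main} among all $n>2k$. If $\ell\to\infty$ and $\ell=o(k)$, this range begins at $n=2k+(1+o(1))k\ln\ell/\ell$.

Some lower bound on $n-2k$ is needed in Theorem \ref{thm2}. Let $n=10$, $k=4$, and take the sets that lie in $[6]$ or meet $[6]$ in a block of the $2$-$(6,3,2)$ design. This intersecting family has $d_6=30$, while the right hand side of \eqref{main2} is $28$.

Our main tool comes from the paper of Frankl and Kupavskii \cite{FK} on cross-intersecting families, and was developed further in \cite{KZ}. One passes to lexicographic initial segments, splits the sets according to their intersections with an initial interval, and uses biregular bipartite graphs to compare the sets gained outside a star with the sets lost inside it. We use this comparison with weights, each set being counted once for every element of large degree that it contains. Stability results for the Erd\H os--Ko--Rado theorem were applied to the minimum degree in \cite{FT}, \cite{Ku}. Shifting towards the elements of large degree is used in \cite{HR}, and the heights in Section \ref{secprop} come from Frankl's random walk method \cite{Fsh}.

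\section{Preliminaries}

A set $S$ precedes a set $S'$ of the same size in the \textit{lexicographic order} if the least element of their symmetric difference lies in $S$. Two families are \textit{cross-intersecting} if each member of one meets each member of the other. The next statement is a form of the Kruskal--Katona theorem. A proof is given in \cite{FK}.

\begin{thm*}[Hilton's Lemma \cite{Hil}] Cross-intersecting families $\aaa\subset\binom Xa$ and $\bb\subset\binom Xb$ remain cross-intersecting when they are replaced by the lexicographic initial segments of the same sizes.
\end{thm*}

We also need the case $u=3$ of the diversity theorem of Kupavskii and Zakharov, which goes back to Frankl \cite{Fdeg}.

\begin{thm*}[Frankl \cite{Fdeg}; Kupavskii, Zakharov \cite{KZ}] Let $\ff\subset\binom{[n]}k$ be intersecting and
\begin{equation}\label{kz} |\ff|>\binom{n-1}{k-1}-\binom{n-4}{k-1}+\binom{n-4}{k-3}.
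\end{equation}
Then some element is avoided by fewer than $\binom{n-4}{k-3}$ members of $\ff$.
\end{thm*}

Put $s=n-2k$, and call $e(x)=d(x)-\binom{n-2}{k-2}$ the \textit{excess} of $x$. Comparing $\ff$ with the star, for any $L\subset[2,n]$ we have
\begin{equation}\label{exc} \sum_{i\in L}e(i)=\sum_{S\in\ff,\ 1\notin S}|S\cap L|\ -\sum_{S\notin\ff,\ 1\in S}|S\cap L|,
\end{equation}
where $S$ runs over $k$-sets. For $0\le z\le u\le k$ define
\begin{equation}\label{pi} \pi(z,u)=\binom{n-u-z}{k-z}\Big/\binom{n-u-z}{k-u}=\prod_{i=z}^{u-1}\Bigl(1+\frac s{k-i}\Bigr).
\end{equation}
The factors with $i\ge2$ are at least $\sigma:=\frac{n-k-2}{k-2}$. Note that $\sigma\ge2$ for $n\ge3k-2$, and $\sigma\ge3$ for $n\ge4k-4$.

The following two lemmas contain the argument of \cite{FK} in the form that we need.

\begin{lem}\label{lembip} Let $P,Q\subset[n]$ be disjoint, $|Q|=z\le|P|=u\le k$, and let $\G$ be a family of $k$-sets that contain $P$ and avoid $Q$. Then at least $\pi(z,u)|\G|$ $k$-sets contain $Q$, avoid $P$ and are disjoint from some member of $\G$.
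\end{lem}
\begin{proof} Join a $k$-set containing $P$ and avoiding $Q$ to a $k$-set containing $Q$ and avoiding $P$ if the two are disjoint. This bipartite graph is biregular, and it has edges because $n\ge2k$. Its second part is $\pi(z,u)$ times as large as the first. Counting the edges that leave $\G$ gives the bound.
\end{proof}

For a family $\G$ of $k$-sets avoiding $Q$, let $\nn_Q(\G)$ consist of the $k$-sets that contain $Q$ and are disjoint from some member of $\G$. If $\G$ is part of an intersecting family $\ff$, then $\nn_Q(\G)\cap\ff=\emptyset$.

\begin{lem}\label{lemkk} If $|Q|=z\le r\le k$, then
$$|\nn_Q(\G)|\ge\pi(z,r)\min\Bigl\{|\G|,\binom{n-z-r}{k-r}\Bigr\}.$$
\end{lem}
\begin{proof} Passing to a subfamily, we may assume $|\G|\le\binom{n-z-r}{k-r}$. Let $X=[n]\setminus Q$, and let $\G'$ consist of the $(k-z)$-subsets of $X$ that meet all members of $\G$. Then $|\G'|=\binom{n-z}{k-z}-|\nn_Q(\G)|$. Apply Hilton's Lemma to $\G$ and $\G'$. All members of the segment replacing $\G$ contain the first $r$ elements of $X$. By Lemma \ref{lembip}, at least $\pi(z,r)|\G|$ sets from $\binom X{k-z}$ are missing from the segment replacing $\G'$.
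\end{proof}

The next lemma converts degrees into sizes. Let $\G\subset\binom Xv$, $|X|=N$, and fix $L\subset X$ with $|L|=\ell$. Put $\mu(\G)=|\G|/\binom Nv$. Let $\nu(\G)$ be the average degree in $\G$ of the elements of $L$, divided by $\binom{N-1}{v-1}$. For a given $q\le N-v$, let $\G^+$ consist of the $(v+q)$-subsets of $X$ that contain a member of $\G$.

\begin{lem}\label{lemup} We have $\mu(\G)\le\mu(\G^+)$. If $v\ge N/5$ and $q\ell\ge3N$, then also
$$\nu(\G)\le\mu(\G^+)+e^{-\ell/50}.$$
\end{lem}
\begin{proof} Choose $S\in\binom Xv$ and $i\in L$ uniformly and independently. If $i\in S$, put $S'=S$. Otherwise obtain $S'$ by replacing a random element of $S$ by $i$. Obtain $S^+$ by adding $q$ random new elements to $S$. Then $\Pr(S'\in\G)=\nu(\G)$ and $\Pr(S^+\in\G^+)=\mu(\G^+)$. Since $S\in\G$ implies $S^+\in\G^+$, the first inequality follows.

Now fix $S\notin\G$ with $|S\cap L|\ge\ell/10$. Let $y\ell$ be the number of $x\in L\setminus S$ such that $S\cup\{x\}$ contains a member of $\G$. Then $y\le0.9$ and $\Pr(S'\in\G\mid S)\le y$, while
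$$\Pr(S^+\in\G^+\mid S)\ge1-(1-y\ell/N)^q\ge1-e^{-3y}\ge y.$$
The last step holds by concavity, as $1-e^{-2.7}>0.9$. Hence $\nu(\G)\le\mu(\G^+)+\Pr(|S\cap L|<\ell/10)$. By Hoeffding's inequality for sampling without replacement \cite{Ho}, the last probability is at most $e^{-2\ell(1/5-1/10)^2}$.
\end{proof}

It remains to record some facts about binomial coefficients. Once $m$ is fixed, we write $w_t=\binom{n-m}{k-t}$ for the number of $k$-sets that meet $[m]$ in a prescribed $t$-set. For $m=6$ and $n\ge4k-4$ we have
\begin{equation}\label{w} w_2\ge2w_3+3w_4,\qquad w_3\ge3w_4\ge9w_5.
\end{equation}
The first inequality is $\binom{n-5}{k-2}\ge3\binom{n-5}{k-3}$, that is, $\sigma\ge3$. The others follow from $(k-3)w_3=(n-k-2)w_4$ and $(k-4)w_4=(n-k-1)w_5$ with the roles read as ratios of consecutive binomial coefficients; precisely, $w_4=\frac{k-3}{n-k-2}w_3$, and $w_5=\frac{k-4}{n-k-1}w_4$.

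For $m=\ell+1\le k+2$ and $1\le j\le(\ell-1)/2$, the numbers $c_j$ of Example 1 satisfy
\begin{equation}\label{R} c_j=(1-R_j)(\ell-j)w_{\ell-j},\qquad\text{where }\ R_j=\frac j{\ell-j}\,\pi(j+1,\ell-j).
\end{equation}

\begin{lem}\label{lemmon} Let $s\ge2$, $\ell\le k+1$ and $2\le j\le\ell/256$. If $c_j>0$, then $c_{j-1}>0$.
\end{lem}
\begin{proof} We are given $R_j<1$. Put $p=k-\ell+j\ge1$ and $\lambda=\ell-2j-1\ge\ell/2$. Then
$$\pi(j+1,\ell-j)=\prod_{y=1}^\lambda\frac{p+y+s}{p+y}=\prod_{y=1}^s\frac{p+y+\lambda}{p+y}\ge\Bigl(1+\frac\lambda{p+s}\Bigr)^s\ge\frac{s^2\lambda^2}{4(p+s)^2}.$$
If $p<3js$, this is at least $\ell^2/(256j^2)\ge\ell/j$, contradicting $R_j<1$. So $k-j\ge p\ge3js$, and
$$\frac{R_{j-1}}{R_j}\le\frac{j-1}j\Bigl(1+\frac s{k-j}\Bigr)\Bigl(1+\frac sp\Bigr)\le\Bigl(1-\frac1j\Bigr)\Bigl(1+\frac1{3j}\Bigr)^2<1.\qedhere$$
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1} modulo Proposition \ref{prop}}

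The following statement deals with the six largest degrees. We prove it in Section \ref{secprop}.

\begin{prop}\label{prop} Theorem \ref{thm1} is true for $\ell=3$ and $\ell=4$. Moreover, if $n\ge4k-4$ and an intersecting family $\ff\subset\binom{[n]}k$ has $d_6>\binom{n-2}{k-2}$, then $\ff$ satisfies \eqref{kz}.
\end{prop}

Let $\ell\ge5$, $n\ge4k-4$, and suppose that $\ff$ violates \eqref{main}. By the proposition, $\ff$ satisfies \eqref{kz}. So we may assume that the family $\bb=\{S\in\ff:1\notin S\}$ has size
\begin{equation}\label{smallB} |\bb|<\binom{n-4}{k-3}=w_3+2w_4+w_5\le w_2=\binom{n-6}{k-2},
\end{equation}
where we used \eqref{w} with $m=6$. Choose a set $L\subset[2,n]$ of $\ell$ elements, each of excess greater than $\binom{n-\ell-1}{k-\ell}$. Put $\bb_i=\{S\in\bb:i\notin S\}$, fix $i\in L$ for which $x=|\bb_i|$ is largest, and write $\nn=\nn_{\{1,i\}}(\bb_i)$. Then
\begin{equation}\label{ei} e(i)\le|\bb|-x-|\nn|.
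\end{equation}
A member of $\bb$ either contains a given $t$-subset of $L$ or avoids one of its elements. Thus
\begin{equation}\label{union} |\bb|\le\binom{n-t-1}{k-t}+tx\qquad\text{for all }t\le\ell.
\end{equation}
If $x=0$, then \eqref{ei} and \eqref{union} with $t=\ell$ contradict the choice of $L$. Hence $x>0$, and then \eqref{smallB} gives $k\ge4$.

If $x\ge\binom{n-6}{k-4}$, then Lemma \ref{lemkk} with $z=2$, $r=4$ gives $|\nn|\ge\binom{n-6}{k-2}>|\bb|$, and so $e(i)<0$. Therefore the largest $r\le k$ with $x\le\binom{n-2-r}{k-r}$ is at least $4$. For this $r$, Lemma \ref{lemkk} gives
$$|\nn|\ge3^{r-2}x\ge(r+2)x.$$

If $\ell\le r+1$, then \eqref{ei} and \eqref{union} with $t=\ell$ yield $e(i)\le\binom{n-\ell-1}{k-\ell}$, a contradiction.

If $\ell>r+1$, use \eqref{union} with $t=r+1$. Its first term is $0$ for $r=k$. For $r<k$ the maximality of $r$ gives
$$\binom{n-r-2}{k-r-1}=\frac{n-r-2}{n-k-1}\binom{n-r-3}{k-r-1}<2x.$$
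Hence $|\bb|\le(r+3)x$ and $e(i)\le0$, again a contradiction. \qed

\subsection{Proof of Proposition \ref{prop}}\label{secprop}

We treat the three assertions together, with $m=4,5,6$, respectively. Thus $\sigma\ge2$ for $m=4$, and $\sigma\ge3$ otherwise. Let $M=[m]$ consist of $m$ elements of largest degree.

The $(i,j)$-shift replaces $j$ by $i$ in every member that contains $j$ but not $i$, unless the resulting set is already in the family. It preserves the size and the intersecting property (see \cite{Fsh}), and only the degree of $j$ can drop. Apply such shifts with $i<j$ and $j>m$ until none of them changes the family. Since no degree in $M$ drops, we may assume that
\begin{equation}\label{shift} S\in\ff,\ \ j\in S,\ \ i\notin S,\ \ i<j,\ \ j>m\quad\Longrightarrow\quad(S\setminus\{j\})\cup\{i\}\in\ff.
\end{equation}
This property is not affected by relabelling the elements of $M$. For $m=4,5$ we need an element of $M$ with excess at most $w_{m-1}$. For $m=6$ we assume that all excesses in $M$ are positive, and we need \eqref{kz}.

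Call $S\cap M$ the \textit{trace} of $S$, and $\max_{m\le j\le n}(2|S\cap[j]|-j)$ the \textit{height} of $S$. For $T\subset M$ let $f_T$ be the number of members of $\ff$ with trace $T$, and let $h(T)$ be their least height ($h(T)=\infty$ if $f_T=0$). Clearly $h(T)\ge2|T|-m$. Let
$$g_T=w_{m-|T|}-f_{M\setminus T}$$
be the number of $k$-sets with trace $M\setminus T$ that are missing from $\ff$.

\begin{lem}\label{lemh} {\rm(i)} If $T,T'\subset M$ are disjoint, then $h(T)+h(T')\ge2$.

{\rm(ii)} If $|T|\le m-2$ and $0\le h\le h(T)$ for an integer $h$, then $g_T\ge\sigma^hf_T$.
\end{lem}
\begin{proof} (i) It is enough to show that any $S,S'\in\ff$ with disjoint traces satisfy $|S\cap[j]|+|S'\cap[j]|>j$ for some $j\ge m$. Take a counterexample with $|S\cap S'|$ smallest, and let $j=\min(S\cap S')$. Then $j>m$ and $|(S\cup S')\cap[j]|<j$, so some $i<j$ lies in neither set. Replace $j$ by $i$ in $S$. By \eqref{shift} the new set is in $\ff$. The new pair is disjoint on $[j-1]$, and the sizes of its intersections with $[j']$ are unchanged for $j'\ge j$. So it is a counterexample with a smaller intersection.

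(ii) For a member $S$ with trace $T$, let $j\ge m$ be the first index with $2|S\cap[j]|-j\ge h$. Put $P=S\cap[j]$ and $Q=[j]\setminus S$. Then $|P|-|Q|\ge h$ and $|Q|\ge2$, so $\pi(|Q|,|P|)\ge\sigma^h$. Split the members with trace $T$ into classes according to $(P,Q)$. By Lemma \ref{lembip}, a class $\G$ excludes from $\ff$ at least $\sigma^h|\G|$ sets whose intersection with $[j]$ is $Q$. All these sets have trace $M\setminus T$. If $(P',Q')$ is another class, with index $j'\ge j$, then $Q'\cap[j]\ne Q$ by the minimality of $j'$. So different classes exclude different sets.
\end{proof}

Call $T$ \textit{heavy} if $h(T)\le0$. A heavy set has at most $m/2$ elements. By Lemma \ref{lemh}(i), heavy sets are non-empty and pairwise intersecting. Call $T$ \textit{blocked} if it is disjoint from some heavy set. In that case $h(T)\ge2$.\\

\textbf{Case 1.} Some element, say $1$, lies in all heavy sets. (This includes the possibility that there are none.) Put $L=[2,m]$. By \eqref{exc},
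$$\sum_{i\in L}e(i)\le(m-1)w_{m-1}+\sum_{T\subsetneq L}\bigl(|T|f_T-|L\setminus T|g_T\bigr).$$
No $T\subsetneq L$ is heavy, so $g_T\ge\sigma f_T$. For $m=4,5$ we have $|T|\le m-2\le\sigma$. Thus no term of the last sum is positive, and some $i\in L$ has $e(i)\le w_{m-1}$.

Let $m=6$. For $|T|\le3$ we have $|T|f_T\le g_T$ and $|L\setminus T|\ge2$. For $|T|=4$ we have $h(T)\ge2$, and so $4f_T\le\frac49g_T$. Hence the term of each $T$ is at most $-g_T/2$. As the excesses are positive, $\sum_{T\subsetneq L}g_T<10w_5$. Also $g_L\le w_1$, and therefore
$$|\ff|\ge\binom{n-1}{k-1}-w_1-10w_5.$$
The right hand side of \eqref{kz} equals $\binom{n-1}{k-1}-w_1-2w_2+2w_4+w_5$. By \eqref{w} and $w_2>0$ we have $2w_2>2w_4+11w_5$, so \eqref{kz} holds.\\

In the remaining cases the heavy sets have no common element. In particular, no singleton is heavy. By Lemma \ref{lemh}(ii), a blocked set $T$ satisfies $f_T\le w_{m-|T|}/\sigma^2$.\\

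\textbf{Case 2.} $m\le5$. The heavy sets are pairs, so they form a triangle, say on $[3]$. Every $T$ with $|T\cap[3]|\le1$ is blocked. We sum $f_T$ over the traces containing $m$ and use $w_4\le w_3\le w_2$. For $m=4$ we get
$$d(4)\le3w_3+w_4+\frac{3w_2+w_3}4\le w_2+3w_3+w_4=\binom{n-2}{k-2}+w_3.$$
For $m=5$ we get
$$d(5)\le3w_3+4w_4+w_5+\frac{3w_2+4w_3+w_4}9\le w_2+3w_3+4w_4+w_5=\binom{n-2}{k-2}+w_4.$$
These are the required bounds.\\

For $m=6$ we show that the remaining cases cannot occur. By \eqref{w},
$$\binom{n-2}{k-2}=w_2+4w_3+6w_4+4w_5+w_6\ge W:=6w_3+9w_4+4w_5+w_6,$$
so it suffices to find an element of $M$ with degree at most $W$.\\

\textbf{Case 3.} $m=6$ and there are at least two heavy pairs, say $\{1,2\}$ and $\{1,3\}$. Some heavy set avoids $1$. It contains $2$ and $3$, and we may assume that it lies in $\{2,3,4\}$. Then every trace of size at most $3$ that contains $6$ is blocked, except possibly $\{1,2,6\}$, $\{1,3,6\}$, $\{1,4,6\}$ and $\{2,3,6\}$. Hence
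$$d(6)\le4w_3+10w_4+5w_5+w_6+\frac{6w_3+5w_4+w_5}9\le W,$$
because $14w_4+10w_5\le12w_3$ by \eqref{w}.\\

\textbf{Case 4.} $m=6$ and there is at most one heavy pair. If there is none, put $K=M$. Otherwise let it be $\{1,2\}$ and put $K=[3,6]$. We estimate $\sum_{i\in K}d(i)=\sum_T|T\cap K|f_T$ by grouping each trace with its complement.

Let $|T|\le2$. Either $T\cap K=\emptyset$, or $T$ is not heavy and $f_T\le g_T$. Since $|T\cap K|\le|K\setminus T|$, the traces $T$ and $M\setminus T$ contribute at most $|K\setminus T|w_{6-|T|}$. In total this gives at most $|K|(10w_4+5w_5+w_6)$.

For a triple $T$ we have $h(T)\ge0$, so $f_T+f_{M\setminus T}\le w_3$. If $K=M$, the ten complementary pairs of triples contribute at most $30w_3$. If $K=[3,6]$, the six pairs that separate $1$ from $2$ contribute at most $2w_3$ each. Each of the other four contains a blocked triple $T\subset K$ and contributes $3f_T+f_{M\setminus T}\le w_3$. In both situations the triples give at most $5|K|w_3$.

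So the average degree in $K$ is at most $5w_3+10w_4+5w_5+w_6$. This is at most $W$, since $w_4+w_5\le w_3$. The proposition, and with it Theorem \ref{thm1}, is proved. \qed

\subsection{Proof of Theorem \ref{thm2} and Corollary \ref{cor3}}

Put $C=10^4$ and $m=\ell+1$. By Theorem \ref{thm1} we may assume $n\le4k$, that is, $s\le2k$. Together with $s\ell\ge Ck$ and $\ell\le k+1$ this gives $s,\ell\ge C/2$. We may also assume that the $\ell+1$ elements of largest degree have positive excess, since otherwise \eqref{main} holds. We first show that almost all members of $\ff$ contain a common element, and then we estimate \eqref{exc}.\\

\textbf{Step 1. Finding the common element.} Put $q=\lceil3n/\ell\rceil$, $k'=k+q$, $s'=n-2k'$ and $\eta=e^{-\ell/50}$. Then
$$q\le\frac{14k}\ell\le\frac{14s}C,\qquad\frac{s'}{k'}\ge0.96\,\frac sk,\qquad\eta\le\frac{50}\ell\le\frac{50s}{Ck}.$$
The family $\ff^+\subset\binom{[n]}{k'}$ is intersecting. Apply Lemma \ref{lemup} with any $\ell$ elements of positive excess. We get
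$$\mu(\ff^+)\ge\frac{k-1}{n-1}-\eta\ge\frac{k'}n-\frac{q+1}n-\eta\ge\frac{k'}n-\frac{64s}{Ck}.$$
On the other hand, $\binom{n-4}{k'-3}\ge\frac1{250}\binom n{k'}$, because $n/4\le k'<n/2$ and $k'$ is large. By \eqref{pi} with $k'$ in place of $k$,
$$\binom{n-4}{k'-1}-\binom{n-4}{k'-3}\ge\frac{2s'}{k'}\binom{n-4}{k'-3}\ge\frac s{150k}\binom n{k'}.$$
As $64/C<1/150$, the family $\ff^+$ satisfies \eqref{kz} with $k'$ in place of $k$. So we may assume that fewer than $\binom{n-4}{k'-3}$ of its members avoid $1$.\\

\textbf{Step 2. Few members avoid $1$.} Let $L\subset[2,n]$ consist of $\ell$ of the $\ell+1$ elements of largest degree. Consider
$$\aaa=\{S\setminus\{1\}:1\in S\in\ff\},\qquad\bb=\{S\in\ff:1\notin S\}$$
as families on $[2,n]$. Then $\aaa^+$ and $\bb^+$ are cross-intersecting, and $|\bb^+|<\binom{n-4}{k'-3}$. Lemma \ref{lemkk} for $k'$-sets, with $Q=\{1\}$ and $r=3$, gives $\binom{n-1}{k'-1}-|\aaa^+|\ge(1+s'/k')^2|\bb^+|$. Dividing by $\binom{n-1}{k'-1}$, we obtain
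\begin{equation}\label{a} 1-\mu(\aaa^+)\ge\Bigl(1+\frac{s'}{k'}\Bigr)^3\mu(\bb^+)\ge\Bigl(1+2.8\,\frac sk\Bigr)\mu(\bb^+).
\end{equation}
The average degree of $\ff$ on $L$ equals $\nu(\aaa)\binom{n-2}{k-2}+\nu(\bb)\binom{n-2}{k-1}$, and it exceeds $\binom{n-2}{k-2}$. Hence, by Lemma \ref{lemup},
\begin{equation}\label{b} 1-\mu(\aaa^+)-\eta\le1-\nu(\aaa)\le\frac{n-k}{k-1}\,\nu(\bb)\le\Bigl(1+1.1\,\frac sk\Bigr)\bigl(\mu(\bb^+)+\eta\bigr).
\end{equation}
From \eqref{a}, \eqref{b} and $s\le2k$ we get $1.7\frac sk\mu(\bb^+)\le4.2\eta$. Therefore
$$\mu(\bb)\le\mu(\bb^+)\le\frac{3k\eta}s\le\ell\eta\le e^{-\ell/100}.$$

Put $r=\lceil\ell/200\rceil$. We have $\binom{n-1-r}{k-r}\big/\binom{n-1}k\ge5^{-r}\ge e^{-\ell/100}$, so $|\bb|\le\binom{n-1-r}{k-r}$. Since $1+s/k\ge e^{s/(2k)}$ for $s\le2k$, we also have
\begin{equation}\label{big} (1+s/k)^{r-1}\ge e^{s\ell/(500k)}>1024.
\end{equation}
Thus Lemma \ref{lemkk} yields
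\begin{equation}\label{expand} |\nn_{\{1\}}(\G)|\ge1024|\G|\qquad\text{for every }\G\subset\bb.
\end{equation}

\textbf{Step 3. Comparing gains and losses.} Let $b_j$ be the number of $S\in\bb$ with $|L\setminus S|=j$. Let $g_j$ be the number of $k$-sets $S\notin\ff$ with $1\in S$ and $|S\cap L|=j$. Then \eqref{exc} reads
\begin{equation}\label{sum} \sum_{i\in L}e(i)=\sum_{j=0}^\ell\bigl((\ell-j)b_j-jg_j\bigr).
\end{equation}
Let $1\le j\le\ell/4$. Apply Lemma \ref{lembip} to each $(\ell-j)$-set $P\subset L$, with $Q=\{1\}\cup(L\setminus P)$, and sum over $P$. In the notation of \eqref{R} we get
\begin{equation}\label{pair} jg_j\ge R_j(\ell-j)b_j.
\end{equation}
Put $J=\lfloor\ell/256\rfloor$. We treat three ranges of $j$.

First let $j\le J$. By \eqref{pair}, \eqref{R} and $b_j\le\binom\ell jw_{\ell-j}$, the $j$-th term of \eqref{sum} is at most $\binom\ell j\max\{c_j,0\}$. This is also true for $j=0$, as $c_0=\ell w_\ell$.

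Next let $J<j\le\ell/4$. Then $R_j\ge\frac1{256}(1+s/k)^{\ell/2-1}\ge2$ by \eqref{big}. So \eqref{pair} gives
\begin{equation}\label{mid} \sum_{J<j\le\ell/4}(\ell-j)b_j\le\frac12\sum_{j>J}jg_j.
\end{equation}

Finally, let $\G=\{S\in\bb:|L\setminus S|>\ell/4\}$ and $\nn=\nn_{\{1\}}(\G)$. Let $y_j$ be the number of $Z\in\nn$ with $|Z\cap L|=j$, so that $y_j\le g_j$. Such a set $Z$ is disjoint from some $S\in\G$. If we replace one of its $k-1-j$ elements outside $L\cup\{1\}$ by an element of $L\setminus(S\cup Z)$, we obtain another member of $\nn$. Each set counted by $y_{j+1}$ is obtained in at most $(j+1)n$ ways. Hence
$$(j+1)n\,y_{j+1}\ge(\ell/4-j)(k-1-j)\,y_j.$$
For $j\le2J$ we have $j+1\le\ell/100$, $\ell/4-j\ge\ell/5$ and $k-1-j\ge n/5$. It follows that $y_0\le y_1\le\ldots\le y_{2J+1}$. So at least half of the members of $\nn$ have more than $J$ elements in $L$. By \eqref{expand},
\begin{equation}\label{low} \sum_{j>\ell/4}(\ell-j)b_j\le\ell|\G|\le\frac\ell{1024}|\nn|\le\frac12\sum_{j>J}jg_j.
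\end{equation}

By \eqref{mid} and \eqref{low}, the terms of \eqref{sum} with $j>J$ have a non-positive sum. By Lemma \ref{lemmon}, there is an $a$ with $1\le a\le J+1$ such that the indices $j\in[J]$ with $c_j>0$ are exactly $1,\ldots,a-1$. Since $c_0\ge0$, we conclude that
$$d_{\ell+1}(\ff)-\binom{n-2}{k-2}\le\frac1\ell\sum_{i\in L}e(i)\le\frac1\ell\sum_{j=0}^{a-1}\binom\ell jc_j=d_{\ell+1}(\hh_{\ell,a})-\binom{n-2}{k-2}.$$
This proves Theorem \ref{thm2}.

If \eqref{crit} holds, then $c_1\le0$. So $a=1$ in the argument above, and we get \eqref{main}. If \eqref{crit} fails, then $\hh_{\ell,2}$ violates \eqref{main}. For $\ell=k+1$ and $n\ge2k+10^4$, both \eqref{crit} and the assumptions of Theorem \ref{thm2} are satisfied. This proves Corollary \ref{cor3}. \qed

\end{document}
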